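# On the existence of relative classifying toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pseudofunctors on toposes over a base which admit a classifying topos. In particular, we prove a topos-theoretic version of Brown's representability theorem: a pseudofunctor with values in accessible categories is representable if and only if it has a versal model and is compatible with sums, cylinders and pushouts along closed inclusions. No descent condition has to be assumed, and the theorem also holds for ∞-toposes.

**Contents**

1. Introduction
2. Relative theories, relative gluings
   - 2.1 Colimits of relative toposes
   - 2.2 Relative theories
   - 2.3 Gluing along the strata
3. Relative Brown's theorem
   - 3.1 Approach through telescopes
   - 3.2 Approach through versal models
   - 3.3 Adjoints and exponentials
   - 3.4 Extension to higher toposes

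## 1 Introduction

Over a base topos $\mathcal S$, the models of a theory whose parameters vary in $\mathcal S$ can be assembled into a single space, its relative classifying topos. Diaconescu's theorem [8] and Giraud's theorem [10] compute the functor represented by such a topos from a presentation of it. Bartoli and Caramello [3] extended this computation to all the relative sites of [6], and applied it to base change in [4].

One often starts from the other end. A notion of structure is given in every topos over $\mathcal S$, it is transported by inverse images, and one asks whether it has a classifying topos. The usual way to answer is to find a presentation: by geometric axioms, by limits of object classifiers [12, §B4.2], or, for ∞-toposes, by geometric sketches [9] or a type theory [21]. Homotopy theory and algebraic geometry have criteria which bear on the functor itself, due to Brown [5], Schlessinger [26] and Artin [1]. We know of no such criterion for toposes. The general adjoint functor theorem (see [25]) requires the preservation of all colimits, and also local smallness, which fails here. Nor is it enough to be a stack with an atlas, since localic groupoids classify strictly more than toposes do [7, 11, 20, 24].

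This paper supplies a criterion. Its main condition is a *Mayer–Vietoris axiom*: models can be glued over any pushout along a closed inclusion. After drawing the formal consequences of this axiom, we pass from these special pushouts to arbitrary colimits in two ways.

- The first approach assumes in addition that models can be glued along an increasing sequence of closed subtoposes. We show that a pseudofunctor preserving sums and these two kinds of gluings preserves *all* colimits of toposes (Theorem 3.2). This identifies the toposes among small stacks, and the étale-complete groupoids among open localic groupoids.
- The second approach assumes nothing about sequences. It uses instead a *versal* model, that is, one of which every model is an inverse image, with no uniqueness required. A rank argument shows that descent along every colimit is then automatic.

The second approach leads to our main result (Theorem 3.9):

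> A pseudofunctor $T:(\mathbf{Topos}/\mathcal S)^{\mathrm{op}}\to\mathbf{CAT}$ has a classifying topos if and only if its values are accessible, it has a versal model, and it preserves sums, Sierpiński cylinders and pushouts along closed inclusions.

None of the five conditions can be omitted. The theorem is a converse to the relative Diaconescu theorem: it says which pseudofunctors are given by the continuous flat functors on some relative site. We deduce an adjoint functor theorem for toposes and a characterization of exponentiable geometric morphisms. The representability theorems hold, with the same proofs, for ∞-toposes.

## 2 Relative theories, relative gluings

In this section we fix the axioms, and show that the Mayer–Vietoris axiom controls many more pushouts than it mentions.

### 2.1 Colimits of relative toposes

We fix a Grothendieck topos $\mathcal S$, and *topos* means Grothendieck topos over $\mathcal S$. We write $\mathrm{Hom}(X,Y)$ for the category of relative geometric morphisms; a 2-cell $f\Rightarrow g$ is a transformation $f^*\to g^*$ over $\mathcal S$. The subscript $\cong$ discards the non-invertible arrows of a category, or the non-invertible 2-cells of a 2-category. Limits, colimits, fibres and factorizations are understood bicategorically. The objects of $\mathbf{CAT}$ belong to a larger universe. We put $[n]=\{0<\dots<n\}$ and $\omega=\{0<1<\cdots\}$.

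We use the following standard facts.

**(A)** $\mathbf{Topos}/\mathcal S$ has finite limits and small colimits. The category underlying a colimit is the limit of the diagram of inverse image functors [12, §§B3.4, B4.1], [24]. For a small category $I$, the functor category $X^I$ is a topos, and $\mathrm{Hom}(X^I,Y)\simeq\mathrm{Hom}(X,Y)^I$. As a topos, $X^I$ is covariant in $I$, and $I\mapsto X^I$ preserves colimits. The constant diagram functor is the inverse image of a projection $\pi:X^I\to X$.

**(B)** Each $\mathrm{Hom}(X,Y)$ is accessible. It has filtered colimits, which are computed objectwise on inverse images and are preserved by composition [19]. For $I$ filtered, the colimit functor is the inverse image of a section $c:X\to X^I$ of $\pi$, and $c^*\dashv\pi^*$. The diagram corresponding to $w:X^I\to Y$ has colimit $wc$.

**(C)** A subterminal object of $X$ determines an open inclusion $j:U\to X$ and a complementary closed inclusion $i:C\to X$. With $L=i^*j_*$, the objects of $X$ are the triples $(z\in C,\ u\in U,\ z\to Lu)$. Finite limits and small colimits are computed componentwise [2, §9.5].

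**(D)** A pullback of accessible categories along accessible functors is accessible, and so are its projections [19].

**Definition 2.1.** A *stratified topos* is a topos $X$ with a chosen subterminal object $o$. Its *strata* are the toposes $C$ and $U$ of (C), and we put $\partial X=C\sqcup U$. A diagram is *stratified* if its inverse image functors preserve the chosen subterminal objects. The *modification* of $X$ along two morphisms $C\to C'$ and $U\to U'$ is the pushout $X\sqcup_{\partial X}(C'\sqcup U')$.

An arrow of $X$ is invertible as soon as its restriction to $\partial X$ is. The open stratum is $X/o$, and the closed one is the full subcategory of those $x$ for which $x\times o\to o$ is invertible. Both descriptions commute with limits of inverse image functors. Hence the colimit of a stratified diagram is stratified, and its strata are the colimits of the strata. In particular, a modification is a pushout along a closed inclusion followed by a pushout along an open inclusion.

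For a span $\sigma=(X_1\xleftarrow{f_1}X_0\xrightarrow{f_2}X_2)$, let $B(\sigma)$ be the topos of triples
$$(x_1,\ x_2,\ f_1^*x_1\to f_2^*x_2).$$
The pushout $P(\sigma)$ of $\sigma$ is the full subcategory of triples whose arrow is invertible. The *cylinder* $X_0^{[1]}$ is stratified by the object $0\to1$. Its two strata, called its *ends*, are copies of $X_0$, and $B(\sigma)$ is its modification along $f_1$ and $f_2$.

### 2.2 Relative theories

**Definition 2.2.** A *prestack* is a pseudofunctor $F:(\mathbf{Topos}/\mathcal S)_{\cong}^{\mathrm{op}}\to\mathbf{CAT}$. Following [12, §B4.2], a *theory* is a pseudofunctor $T:(\mathbf{Topos}/\mathcal S)^{\mathrm{op}}\to\mathbf{CAT}$, defined on all 2-cells. The objects of $T(X)$ are the *models* in $X$, and we write $f^*$ for $T(f)$.

A *classifying topos* for $T$ is a topos $E$ with $T\simeq\mathrm{Hom}(-,E)$. A model $G\in T(Z)$ is *versal* if every model in every topos $X$ is isomorphic to $m^*G$ for some $m:X\to Z$.

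Every theory has an underlying prestack. We say that a prestack *preserves* a colimit if it sends it to a limit. For a span $\sigma$ as above we put $F(\sigma)=F(X_1)\times_{F(X_0)}F(X_2)$.

**Definition 2.3.** We consider the following axioms, the last one for theories only.

- **(W)** Small sums are preserved.
- **(MV)** The pushout of a closed inclusion along an arbitrary morphism is preserved.
- **(Tel)** The colimit of a sequence $X_0\to X_1\to\cdots$ of closed inclusions is preserved.
- **(Cyl)** The functor $T(X^{[1]})\to T(X)^{[1]}$ induced by the 2-cell between the ends is an equivalence.

A theory with a classifying topos satisfies all four. Its values are accessible by (B), and its universal model is versal.

### 2.3 Gluing along the strata

Throughout this subsection, $F$ is a prestack satisfying (W) and (MV).

**Proposition 2.4.** *$F$ preserves pushouts along open inclusions, and hence all modifications.*

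*Proof.* Let $U\to X$ be an open inclusion, describe $X$ as in (C), and let $f:U\to V$ be a morphism. Consider the three toposes whose objects are displayed below, where $z\in C$, $u\in U$ and $v\in V$:
$$X_f:\ (z\to Lf^*v),\qquad D_f:\ (u\to f^*v),\qquad Q_f:\ (z\to Lu,\ u\to f^*v).$$
The first is $X\sqcup_UV$. The second is $B(U=U\to V)$, which contains $U$ as its closed stratum. The third is $X\sqcup_UD_f$, and (MV) applies to this pushout.

Define $r:D_f\to V$ by $r^*v=(1:f^*v\to f^*v)$. It restricts to $f$ on $U$ and to the identity on $V$, and it induces $\bar r:Q_f\to X_f$. The functor $s^*:Q_f\to X_f$ forming the composite $z\to Lu\to Lf^*v$ preserves finite limits and small colimits, as these are computed componentwise. It defines a section $s$ of $\bar r$.

Put $F_f=F(X)\times_{F(U)}F(V)$, let $\kappa_f:F(X_f)\to F_f$ be the comparison functor, and let $\lambda_f$ be the composite
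$$F_f\xrightarrow{1\times r^*}F(X)\times_{F(U)}F(D_f)\simeq F(Q_f)\xrightarrow{s^*}F(X_f).$$
Then $\lambda_f\kappa_f\cong s^*\bar r^*\cong1$.

The other composite $\kappa_f\lambda_f$ is an endofunctor of $F_f$ over $F(V)$, since $r$ and $s$ restrict to the identity on $V$. All the constructions are natural in $f$, regarded as an object under $U$. Apply this naturality to the arrow $1_U\to f$. Since $F_f\simeq F_{1_U}\times_{F(U)}F(V)$, it shows that $\kappa_f\lambda_f$ is the base change of $\kappa_{1_U}\lambda_{1_U}$.

Now $\kappa_{1_U}$ is an equivalence, hence so is its left inverse $\lambda_{1_U}$, and hence so is $\kappa_f\lambda_f$. Thus $\kappa_f$ has inverses on both sides. ∎

Applied to the modification $B(\sigma)$, this gives
$$F(B(\sigma))\simeq F(X_0^{[1]})\times_{F(X_0)\times F(X_0)}\bigl(F(X_1)\times F(X_2)\bigr).$$
Pulling back along $\pi^*:F(X_0)\to F(X_0^{[1]})$, we obtain
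$$F(\sigma)\simeq F(B(\sigma))\times_{F(X_0^{[1]})}F(X_0).\tag{1}$$
Since $P(\sigma)=B(\sigma)\sqcup_{X_0^{[1]}}X_0$, we can record:

**Corollary 2.5.** *$F$ preserves all pushouts as soon as it preserves those of the spans of the form $Y\leftarrow A^{[1]}\xrightarrow{\pi}A$.*

**Proposition 2.6.** *Let $\sigma$ be a stratified span. If $F$ preserves the pushout of $\partial\sigma$, then it preserves the pushout of $\sigma$.*

*Proof.* Give $B(\sigma)$ the stratification inherited from $\sigma$, so that $\partial B(\sigma)=B(\partial\sigma)$. An arrow $f_1^*x_1\to f_2^*x_2$ is invertible if and only if its restriction to $\partial X_0$ is. Therefore $P(\sigma)=B(\sigma)\sqcup_{B(\partial\sigma)}P(\partial\sigma)$. This is a modification, so
$$F(P(\sigma))\simeq F(B(\sigma))\times_{F(B(\partial\sigma))}F(P(\partial\sigma)).\tag{2}$$
For the span consisting of two identities of $X_0$, formula (2) reads
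$$F(X_0)\simeq F(X_0^{[1]})\times_{F((\partial X_0)^{[1]})}F(\partial X_0).$$
Substituting this in (1), and then using (1) for $\partial\sigma$, we find
$$F(\sigma)\simeq F(B(\sigma))\times_{F((\partial X_0)^{[1]})}F(\partial X_0)\simeq F(B(\sigma))\times_{F(B(\partial\sigma))}F(\partial\sigma).$$
Together with (2), this exhibits $F(P(\sigma))\to F(\sigma)$ as a base change of $F(P(\partial\sigma))\to F(\partial\sigma)$. ∎

## 3 Relative Brown's theorem

By Corollary 2.5, the preservation of all colimits depends on the spans
$$\sigma=\bigl(Y\xleftarrow{\ h\ }A^{[1]}\xrightarrow{\ \pi\ }A\bigr).\tag{3}$$
Here $h$ corresponds to a 2-cell $\alpha:f\Rightarrow g$ between morphisms $A\to Y$. The morphism $q:Y\to P(\sigma)$ is universal among those which make $\alpha$ invertible. In both approaches, we invert $\alpha$ in the colimit of an infinite sequence of approximations.

### 3.1 Approach through telescopes

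The construction is modelled on the mapping telescope of homotopy theory [23]. The monotone map $(\varepsilon,k)\mapsto2k+\varepsilon$ gives the right legs of the spans
$$\sigma_n=\bigl(Y^{[n]}\leftarrow A^{[1]\times[n]}\to A^{[2n+1]}\bigr),\qquad \sigma_\omega=\bigl(Y^{\omega}\leftarrow A^{[1]\times\omega}\to A^{\omega}\bigr),$$
whose left legs are induced by $h$. Each of these spans projects to $\sigma$.

**Proposition 3.1.** *A prestack satisfying* (W) *and* (MV) *preserves the pushout of $\sigma_n$ for every finite $n$.*

*Proof.* The right leg of $\sigma_0$ is an equivalence, which settles the case $n=0$.

For $n>0$, stratify $\sigma_n$ by the subterminal objects supported on $\{n\}$, on $[1]\times\{n\}$ and on $\{2n,2n+1\}$. The closed strata form $\sigma_{n-1}$ and the open strata form $\sigma_0$. By induction and (W), the pushout of $\partial\sigma_n=\sigma_{n-1}\sqcup\sigma_0$ is preserved. Proposition 2.6 applies. ∎

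**Theorem 3.2.** *A prestack satisfying* (W), (MV) *and* (Tel) *preserves all small colimits.*

*Proof.* The span $\sigma_\omega$ is the colimit of the $\sigma_n$, and so $P(\sigma_\omega)$ is the colimit of the $P(\sigma_n)$. In these four sequences the transition morphisms are inclusions of closed strata, for the stratifications just used. Hence
$$F(P(\sigma_\omega))\simeq\lim_nF(P(\sigma_n))\simeq\lim_nF(\sigma_n)\simeq F(\sigma_\omega).$$

Consider now the functors taking the colimit over $\omega$:
$$Y^\omega\to Y,\qquad A^{[1]\times\omega}\to A^{[1]},\qquad A^\omega\to A.$$
They are inverse image functors, left adjoint to the inverse images of the projection $\sigma_\omega\to\sigma$. They commute with the legs, in the sense that the Beck–Chevalley transformations are invertible. For the left legs this holds because $h^*$ preserves colimits. For the right legs it holds because the even integers and the odd integers are both cofinal in $\omega$.

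These functors thus define a morphism of spans $\sigma\to\sigma_\omega$. It is a section of the projection, because the counits are invertible. So $F(P(\sigma))\to F(\sigma)$ is a retract of an equivalence, and is itself an equivalence. By Corollary 2.5 all pushouts are preserved, and by (W) so are all small colimits. ∎

**Definition 3.3.** A groupoid-valued prestack is *small* if, for some subcanonical topology on $(\mathbf{Topos}/\mathcal S)_\cong$, it is a stack and is the colimit in stacks of a small diagram of representables. The trivial topology is allowed.

**Theorem 3.4.** *A groupoid-valued prestack is of the form $\mathrm{Hom}(-,E)_\cong$ if and only if it is small and satisfies* (W), (MV) *and* (Tel).

*Proof.* The conditions are clearly necessary. Conversely, write $F$ as the colimit of the stacks represented by toposes $X_d$, and let $E$ be the colimit of the $X_d$ in toposes. We get a morphism $F\to\mathrm{Hom}(-,E)_\cong$.

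If a stack $F'$ preserves this colimit, then the morphisms into $F'$ from either side form the groupoid $\lim_dF'(X_d)\simeq F'(E)$. Both sides are themselves such stacks, by Theorem 3.2. The Yoneda lemma now shows that our morphism is an equivalence. ∎

For example, take $\mathcal S=\mathbf{Set}$, and let a family be covering if its sum is an open surjection. This topology is subcanonical [14]. An open localic groupoid $\mathbb G$ has a quotient stack $[\mathbb G]$ and a topos $B\mathbb G$, the colimits of its nerve in stacks and in toposes. The morphism $G_0\to B\mathbb G$ is an open surjection, and $\mathbb G$ is called *étale-complete* if $G_1\simeq G_0\times_{B\mathbb G}G_0$ [24]. The following criterion does not mention $B\mathbb G$.

**Corollary 3.5.** *An open localic groupoid $\mathbb G$ is étale-complete if and only if $[\mathbb G]$ satisfies* (MV) *and* (Tel).

*Proof.* If $\mathbb G$ is étale-complete, its nerve is the Čech nerve of the covering $G_0\to B\mathbb G$. So $B\mathbb G$ represents $[\mathbb G]$, and the axioms hold.

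Conversely, $[\mathbb G]$ is small, and it satisfies (W) because it is a stack. Under (MV) and (Tel), the proof of Theorem 3.4 shows that $B\mathbb G$ represents it. Hence $G_0\times_{B\mathbb G}G_0\simeq G_0\times_{[\mathbb G]}G_0\simeq G_1$. ∎

### 3.2 Approach through versal models

We now dispense with (Tel). In §§3.2.1 and 3.2.2, $T$ is a theory satisfying (W), (MV) and (Cyl).

#### 3.2.1 Categories of lifts

**Proposition 3.6.**

*(i) For every span $\tau$, the functor $T(P(\tau))\to T(\tau)$ is fully faithful.*

*(ii) For every small category $I$, the functor $T(X^I)\to T(X)^I$ is fully faithful.*

*(iii) For $N\in T(W)$, the functor $\mathrm{Hom}(X,W)\to T(X)$ given by $m\mapsto m^*N$ preserves filtered colimits.*

*Proof.* (i) Let $e:B\to P$ be any morphism with fully faithful inverse image. Full faithfulness says exactly that $P^{[1]}$ is the modification of $B^{[1]}$ along $e$ at both ends. Proposition 2.4 and (Cyl) then give
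$$T(P)^{[1]}\simeq T(B)^{[1]}\times_{T(B)\times T(B)}\bigl(T(P)\times T(P)\bigr),$$
which means that $T(P)\to T(B)$ is fully faithful.

In particular, the composite $T(P(\tau))\to T(\tau)\to T(B(\tau))$ is fully faithful. By (1) and (Cyl), its second factor is a base change of the diagonal $T(X_0)\to T(X_0)^{[1]}$, and so is fully faithful. Hence the first factor is fully faithful too.

(ii) This holds for $I=[0]$ and $I=[1]$. By (W) and (i), the class of categories $I$ for which it holds is closed under sums and pushouts, since a limit of fully faithful functors is fully faithful. These operations generate all small categories from $[0]$ and $[1]$.

(iii) Let $I$ be filtered and let $w:X^I\to W$ be a morphism. The unit and counit of the adjunction $c^*\dashv\pi^*$ in (B) are 2-cells over $\mathcal S$. So $T$ carries it to an adjunction between $T(X^I)$ and $T(X)$. For $M\in T(X)$, the arrows $c^*w^*N\to M$ thus correspond to the arrows $w^*N\to\pi^*M$. By (ii), these are the cocones with vertex $M$ on the corresponding diagram of models. ∎

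Let $\mathcal T$ be the 2-category of pairs $\mathbf X=(X,M)$ with $M\in T(X)$. For $\mathbf W=(W,N)$, the category $\mathcal T(\mathbf X,\mathbf W)$ is the fibre over $M$ of the functor in (iii). Its objects are the *lifts* of $M$, that is, the morphisms $m:X\to W$ equipped with an isomorphism $m^*N\cong M$.

By (iii), this category has filtered colimits, computed in $\mathrm{Hom}(X,W)$. By (B) and (D), it is accessible when $T(X)$ is. A diagram in $\mathcal T$ has a colimit, lying over the colimit of the underlying toposes, whenever $T$ preserves the latter. We write $\mathbf X^I=(X^I,\pi^*M)$.

#### 3.2.2 Descent from versality

The next proposition is the central step. Sums and modifications allow us to build well-founded systems of approximations of any ordinal height, and a versal model receives all of them. It must therefore also receive an infinite sequence. This last inference adapts the rank argument behind the undefinability of well-order in infinitary logic [15].

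**Proposition 3.7.** *If $T$ has accessible values and a versal model, then $T$ preserves all small colimits.*

*Proof.* Let $\mathbf Z=(Z,G)$ be versal. By (W), Corollary 2.5 and Proposition 3.6(i), it suffices to show that $T(P(\sigma))\to T(\sigma)$ is essentially surjective for the span (3).

By (Cyl), $T(\sigma)$ is the full subcategory of $T(Y)$ on the models at which $\alpha$ is invertible. Fix such a model $M$ and put $\mathbf Y=(Y,M)$. We will find a lift $m\in\mathcal T(\mathbf Y,\mathbf Z)$ such that $m\alpha$ is invertible. This is enough, for then $m\cong\bar mq$ for some $\bar m:P(\sigma)\to Z$, and $M\cong q^*\bar m^*G$.

For $a\in\mathcal T(\mathbf Y,\mathbf W)$, regard $a\alpha:af\Rightarrow ag$ as an object of $\mathrm{Hom}(A,W)^{[1]}$. Call an arrow $a\to b$ *good* if the induced arrow $a\alpha\to b\alpha$ factors through the canonical arrow $1_{bf}\to b\alpha$. This means that the square
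$$\begin{array}{ccc}af&\Longrightarrow&bf\\ \Downarrow&&\Downarrow\\ ag&\Longrightarrow&bg\end{array}$$
has a diagonal filler $ag\Rightarrow bf$. Good arrows are stable under precomposition with any arrow $a'\to a$, and under composition with any morphism $\mathbf W\to\mathbf W'$.

*Step 1: a good arrow.* Pull $M\in T(\sigma)$ back along the projection $\sigma_1\to\sigma$. By Proposition 3.1, the result comes from a model on $P(\sigma_1)$. We obtain a pair $\mathbf P$ and a morphism $\mathbf Y^{[1]}\to\mathbf P$, hence an arrow $i\to j$ in $\mathcal T(\mathbf Y,\mathbf P)$.

The morphisms $i$ and $j$ are the inclusions of the closed and open strata of $P(\sigma_1)$, both of which are $P(\sigma_0)=Y$. The morphism $A^{[3]}\to P(\sigma_1)$ provides a chain $if\Rightarrow ig\Rightarrow jf\Rightarrow jg$ filling the square above. So $i\to j$ is good.

*Step 2: ranks.* Define classes $R_\nu(\mathbf W)$ of objects of $\mathcal T(\mathbf Y,\mathbf W)$ by recursion on the ordinal $\nu$:
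$$a\in R_\nu(\mathbf W)\iff\text{for each }\mu<\nu\text{ there is a good arrow }a\to b\text{ with }b\in R_\mu(\mathbf W).$$
These classes decrease with $\nu$. If $a\in R_\nu(\mathbf W)$ and there is an arrow $a'\to a$, then $a'\in R_\nu(\mathbf W)$. By induction on $\nu$, any morphism $\mathbf W\to\mathbf W'$ sends $R_\nu(\mathbf W)$ into $R_\nu(\mathbf W')$.

We claim that every $R_\nu(\mathbf Z)$ is non-empty. Arguing by induction, choose $b_\mu\in R_\mu(\mathbf Z)$ for each $\mu<\nu$. Both strata of $\coprod_{\mu<\nu}\mathbf P$ are $\coprod_{\mu<\nu}\mathbf Y$. Modify the closed one along the codiagonal to $\mathbf Y$, and the open one along the morphism $(b_\mu)_\mu$ to $\mathbf Z$.

By (W) and Proposition 2.4 this can be done in $\mathcal T$. It produces a pair $\mathbf W$ with morphisms $a:\mathbf Y\to\mathbf W$ and $e:\mathbf Z\to\mathbf W$. The $\mu$-th copy of $\mathbf P$ gives a good arrow $a\to eb_\mu$, so $a\in R_\nu(\mathbf W)$. Versality provides a morphism $\mathbf W\to\mathbf Z$, and the claim follows.

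*Step 3: an infinite sequence.* Put $\mathcal L=\mathcal T(\mathbf Y,\mathbf Z)$, $R_\nu=R_\nu(\mathbf Z)$ and $R_\infty=\bigcap_\nu R_\nu$. A set of objects which meets every $R_\nu$ also meets $R_\infty$, because a decreasing family of its subsets indexed by all ordinals is eventually constant.

As $\mathcal L$ is accessible, there is a set $\Sigma$ of objects such that every object receives an arrow from a member of $\Sigma$. By Step 2, $\Sigma$ meets every $R_\nu$. So $R_\infty$ is non-empty.

Now let $a\in R_\infty$. The arrows $a\to b$ equipped with a filler are the elements of
$$\mathcal L(a,b)\times_{[a\alpha,\,b\alpha]}[a\alpha,\,1_{bf}],$$
where brackets denote hom-sets in $\mathrm{Hom}(A,Z)^{[1]}$. Every object of an accessible category is presentable. So we may choose a regular cardinal $\lambda$ such that $\mathcal L$ is $\lambda$-accessible and this functor of $b$ preserves $\lambda$-filtered colimits.

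Let $\Sigma_a$ be a set of representatives of the $\lambda$-presentable objects of $\mathcal L$. Every good arrow $a\to b$ then factors through a good arrow $a\to b_0$ with $b_0\in\Sigma_a$. If $b\in R_\nu$, then $b_0\in R_\nu$. Thus the set of those $b_0\in\Sigma_a$ which receive a good arrow from $a$ meets every $R_\nu$, and so it meets $R_\infty$.

Iterating, we obtain a sequence of good arrows $a_0\to a_1\to a_2\to\cdots$ in $\mathcal L$.

*Step 4: the colimit.* Let $m$ be the colimit of this sequence in $\mathcal L$. Then $m\alpha$ is the colimit of
$$a_0\alpha\to1_{a_1f}\to a_1\alpha\to1_{a_2f}\to\cdots$$
in $\mathrm{Hom}(A,Z)^{[1]}$. Cofinally many terms are invertible 2-cells, so $m\alpha$ is invertible. ∎

It remains to produce a universal model, although $\mathcal T$ is not locally small. Recall that a *weak limit* of a diagram is a cone through which every cone factors, not necessarily uniquely.

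**Proposition 3.8.** *Under the hypotheses of Proposition 3.7, every finite diagram in $\mathcal T_\cong$ has a weak limit.*

*Proof.* By Proposition 3.7, $\mathcal T_\cong$ has small colimits. Its slice over the versal pair $\mathbf Z$ is equivalent to $(\mathbf{Topos}/Z)_\cong$, and so has finite limits.

Let $D$ be a finite diagram, with colimit $\mathbf X$. Choose a small full subcategory $I$ of the accessible category $\mathcal T(\mathbf X,\mathbf Z)$ such that every object is a filtered colimit of objects of $I$. By (A) and Proposition 3.6(ii), the inclusion of $I$ corresponds to a morphism $w:\mathbf X^I\to\mathbf Z$.

The cocone $D^I\to\mathbf X^I\xrightarrow{w}\mathbf Z$ makes $D^I$ a diagram over $\mathbf Z$. Let $\mathbf Q$ be its limit in the slice. We show that the cone $\mathbf Q\to D^I\xrightarrow{\pi}D$ is a weak limit.

Let $\mathbf V\to D$ be any cone. The diagram formed by $D$, $\mathbf V$ and this cone has a colimit, which maps to $\mathbf Z$. So our cone lifts to the slice over $\mathbf Z$, where $D$ lies over $\mathbf Z$ by way of some $m:\mathbf X\to\mathbf Z$.

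Write $m$ as the colimit of a filtered diagram $d:\Lambda\to I$. For any pair $\mathbf U$, the composite
$$c_d:\mathbf U\xrightarrow{c}\mathbf U^\Lambda\to\mathbf U^I$$
is a section of $\pi$, natural in $\mathbf U$, and $wc_d\cong m$ by (B). Thus $c_d:D\to D^I$ is a morphism of diagrams over $\mathbf Z$. The cone $\mathbf V\to D\to D^I$ therefore factors through $\mathbf Q$. Composing with $\pi$ gives a factorization of the original cone. ∎

#### 3.2.3 The representability theorem and relative sites

Write $\mathcal S=\mathbf{Sh}(\mathcal C,J)$. A *relative site* $(\mathcal G(\mathbb D),K)$ is a fibration over $\mathcal C$ with a topology containing the Giraud topology; we take it to be small-generated. Every topos over $\mathcal S$ is the topos of sheaves on a relative site [3, §2.2].

By the relative Diaconescu theorem [3, §3.2.2], the relative morphisms from $p:X\to\mathcal S$ to $\mathbf{Sh}(\mathcal G(\mathbb D),K)$ correspond to the *$K$-continuous relatively flat functors*. These are the morphisms of fibrations $\mathcal G(\mathbb D)\to(1_X\downarrow p^*l_J)$ which are also morphisms of sites to the canonical relative site of $p$.

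**Theorem 3.9.** *For a theory $T$ over $\mathcal S$, the following are equivalent:*

*(i) $T$ has a classifying topos.*

*(ii) $T$ has accessible values, has a versal model, and satisfies* (W), (MV) *and* (Cyl).

*(iii) $T$ is equivalent to the theory of $K$-continuous relatively flat functors on some relative site.*

*Proof.* The equivalence of (i) and (iii) follows from the results just recalled. We observed after Definition 2.3 that (i) implies (ii).

Assume (ii). We build a hypercovering, in the manner of Verdier. By Proposition 3.8 we can choose inductively a semisimplicial object $\mathbf Z_\bullet$ of $\mathcal T_\cong$ in which $\mathbf Z_0$ is versal and each $\mathbf Z_n$ is a weak limit of the diagram indexed by the proper faces of the $n$-simplex.

For every pair $\mathbf X=(X,M)$, the semisimplicial groupoid $\mathcal T(\mathbf X,\mathbf Z_\bullet)_\cong$ then has essentially surjective matching maps. It is a hypercovering of the point, so its homotopy colimit is contractible [18, §A.5]. This homotopy colimit is the homotopy fibre over $M$ of
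$$\operatorname{colim}_n\mathrm{Hom}(X,Z_n)_\cong\longrightarrow T(X)_\cong.$$
Hence this map is an equivalence, and the prestack $X\mapsto T(X)_\cong$ is small.

By Proposition 3.7 this prestack preserves colimits. So by Theorem 3.4 it is represented by a topos $E$ with a model $N\in T(E)$.

The functor $\mathrm{Hom}(X,E)\to T(X)$ given by $m\mapsto m^*N$ is thus an equivalence on the groupoids of objects, for every $X$. Applying this to $X^{[1]}$ and using (Cyl), we see that it is also an equivalence on the groupoids of arrows. It is therefore an equivalence of categories. ∎

In particular, a theory satisfying (ii) is a stack for open coverings and for open surjections, although no covering occurs in its hypotheses.

**Remarks 3.10.** The five conditions in (ii) are independent. Over $\mathbf{Set}$, each of the following theories fails the condition named and satisfies the other four. We write $\mathcal O(X)$ for the frame of subterminal objects of $X$.

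(a) *The axiom* (W). Let $T(X)$ be the poset of sequences in $\mathcal O(X)$ modulo eventual equality. This is a filtered colimit of representable theories, so it satisfies (MV) and (Cyl). The generic sequence is versal. In $\mathbf{Set}^{\mathbb N}$, the sequence of singletons is non-zero but vanishes at every point.

(b) *The axiom* (MV). Let $T(X)$ be the groupoid of those $\mathbb Z/2$-torsors in $X$ which have a global section. The trivial torsor in $\mathbf{Set}$ is versal. The theory is not a stack on the circle, so (MV) fails by the theorem.

(c) *The axiom* (Cyl). Let $T(X)$ be the poset of complemented elements of $\mathcal O(X)$. It has a versal model in $\mathbf{Set}\sqcup\mathbf{Set}$. But $T(\mathbf{Set}^{[1]})$ has two elements, while $T(\mathbf{Set})^{[1]}$ has three.

(d) *Versality.* For each infinite cardinal $\kappa$, let $B_\kappa$ be the Boolean frame of regular opens of $2^\kappa$. Let $T$ be the union, over all ordinals $\nu$, of the theories classified by $\coprod_{\kappa<\nu}\mathbf{Sh}(B_\kappa)$. Colimits indexed by all ordinals commute with small limits, so $T$ satisfies the three axioms. Each $T(X)$ is a small set, because every non-trivial quotient frame of $B_\kappa$ has at least $\kappa$ elements. No model is versal, since each involves only boundedly many $\kappa$.

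(e) *Accessibility.* Let $T(X)$ be the colimit of copies of $X$ indexed by the ordinals, the transition from $\mu$ to $\nu$ being $x\mapsto x\sqcup[\mu,\nu)$. The three axioms hold as in (d). The generic object at stage $0$ is versal, since $[\mu,\nu)$ and $[0,\nu)$ are equipotent for large $\nu$. But $T(\mathbf{Set})$ is not locally small.

### 3.3 Adjoints and exponentials

**Corollary 3.11.** *A pseudofunctor $\Phi:\mathbf{Topos}/\mathcal S\to\mathbf{Topos}/\mathcal S'$ has a right adjoint if and only if the following conditions hold:*

*(i) It preserves sums, cylinders and pushouts along closed inclusions.*

*(ii) For each $E$ there is a set of morphisms $e_k:\Phi(Z_k)\to E$ such that every morphism $\Phi(X)\to E$ is isomorphic to $e_k\circ\Phi(m)$ for some $k$ and some $m:X\to Z_k$.*

*Proof.* Necessity is clear. Conversely, the theory $\mathrm{Hom}(\Phi(-),E)$ has accessible values by (B), and satisfies the three axioms by (i). By (ii) it has a versal model on $\coprod_kZ_k$. So it is representable for every $E$. ∎

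The next result is a topos-theoretic counterpart of Michael's characterization of local compactness by products with quotient maps [22].

**Corollary 3.12.** *For a geometric morphism $X\to\mathcal S$, the following are equivalent:*

*(i) It is exponentiable.*

*(ii) The functor $X\times_{\mathcal S}-$ preserves all small colimits.*

*(iii) The functor $X\times_{\mathcal S}-$ preserves pushouts along closed inclusions.*

*Proof.* Only the implication from (iii) to (i) needs an argument. By a theorem of Johnstone and Joyal, $X$ is exponentiable as soon as the exponential of the object classifier by $X$ exists [13], [12, §B4.3]. So we must represent the theory $T$ sending $Y$ to the category underlying $X\times_{\mathcal S}Y$.

Its values are accessible. It satisfies (W) and (Cyl) because base change preserves sums and cylinders, and it satisfies (MV) by hypothesis.

For versality, embed $X$ in the topos $X'$ of presheaves on an internal category $\mathbb C$ of $\mathcal S$. For $p:Y\to\mathcal S$, the topos $X'\times_{\mathcal S}Y$ consists of the internal presheaves on $p^*\mathbb C$, and the theory of these has a classifying topos [12, §§B3.2, B4.2]. Every object of the subtopos $X\times_{\mathcal S}Y$ is the restriction of such a presheaf. So the restriction of the universal presheaf is a versal model of $T$, and Theorem 3.9 applies. ∎

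### 3.4 Extension to higher toposes

Let now $\mathcal S$ be an ∞-topos. In the definitions, replace toposes, categories and groupoids by ∞-toposes, ∞-categories and spaces. A prestack becomes a functor of ∞-categories, and a theory a functor of $(\infty,2)$-categories.

**Theorem 3.13.** *Theorems 3.2 and 3.4, the equivalence of (i) and (ii) in Theorem 3.9, and Corollary 3.11 hold for ∞-toposes over $\mathcal S$.*

*Proof.* The proofs of these statements use toposes only through (A)–(D), and these facts hold for ∞-toposes. For (A), see [16, §§6.3.2 and 6.3.4]. For (B), see [16, Proposition 6.3.1.13], together with the left exactness of filtered colimits. For (C), see [17, §A.8]. For (D), see [16, Proposition 5.4.6.6].

None of the arguments uses a bound on truncation levels. We list the places where coherence has to be considered.

- In Proposition 2.4, a left and a right inverse up to homotopy suffice to give an equivalence.
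- In Theorem 3.2, the section $\sigma\to\sigma_\omega$ consists of left adjoints satisfying the Beck–Chevalley condition. It is therefore a morphism of diagrams, and the counits form an equivalence of such morphisms.
- In Proposition 3.6(ii), the objects $[0]$ and $[1]$ generate all small ∞-categories under colimits.
- In Proposition 3.7, goodness is defined by a factorization in an arrow ∞-category, and hom-sets become mapping spaces. A sequence of composable arrows determines a diagram of shape $\omega$ with no further data.
- In Theorem 3.9, the hypercovering argument was already carried out in spaces. A functor of ∞-categories is an equivalence once it is one on the spaces of objects and of arrows. ∎
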